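\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\title{Submersions of Hilbert manifolds and smooth fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separable infinite-dimensional Hilbert manifolds are classified up to diffeomorphism by their homotopy types. For families of such manifolds, that is, for submersions, local triviality has so far been derived from metric hypotheses. In this paper, we prove that submersions with infinite-dimensional fibers over any separable Hilbert manifold are classified by their fiber homotopy types. It follows that such a submersion is a locally trivial smooth bundle if and only if it is a Hurewicz fibration, and that it is a diffeological fiber bundle if and only if it is a Serre fibration. These two classes coincide over every finite-dimensional base and differ over every infinite-dimensional one.
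\end{abstract}

\section{Introduction}

In \cite{Eh}, Ehresmann showed that a proper submersion is a locally trivial smooth fiber bundle. Properness is not available when the fibers are infinite-dimensional, and its known substitutes are metric. Earle and Eells \cite{EaE} use bounded lifts of tangent vectors in a complete Finsler manifold, and Rabier \cite{Ra} uses conditions of Palais--Smale type.

A single Hilbert manifold, by contrast, is governed by homotopy theory. By the work of Burghelea--Kuiper \cite{BK}, Moulis \cite{Mo}, and Eells--Elworthy \cite{EE}, every homotopy equivalence between separable infinite-dimensional Hilbert manifolds is homotopic to a diffeomorphism. Burghelea \cite{Bu} studied the homotopy type of their diffeomorphism groups, which bears on families already known to be locally trivial.

One is thus led to ask whether local triviality of a submersion with Hilbert manifold fibers is itself a homotopical property. The question falls under two problems singled out by Eells \cite{Ee}: to find conditions under which a map with the covering homotopy property is locally trivial, and conditions under which a submersion is. The classification theorem does not answer it, since it compares the fibers one pair at a time. To our knowledge, the question has remained open even for real-valued functions without critical points.

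In this paper, we extend the classification theorem to submersions (Theorem \ref{main}) and use it to answer the question over every base (Theorem \ref{bundle} and Proposition \ref{counter}).

We write $H$ for the real Hilbert space $\ell^2$. Manifolds are $C^\infty$, separable, metrizable, without boundary, and modeled on some $\R^k$ or on $H$. A \emph{$B$-manifold} is a manifold $E$ with a submersion $p:E\to B$, which need not be surjective. It is \emph{large} if $\ker dp$ is infinite-dimensional at every point. For $X\subset E$, $G\subset B$, and $b\in B$, we set $X|_G=X\cap p^{-1}(G)$ and $X_b=X|_{\{b\}}$.

\subsection*{Classification of submersions}
Our main result is the following.

\begin{thm}\label{main}
Let $f:E\to E'$ be a continuous map over $B$ between large $B$-manifolds.
\begin{itemize}
\item[{\rm(1)}] If $f$ is a fiber homotopy equivalence, then $f$ is fiber homotopic to a diffeomorphism over $B$.
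\item[{\rm(2)}] If $\dim B<\infty$, the same conclusion holds as soon as $f:E_b\to E'_b$ is a weak homotopy equivalence for every $b\in B$.
\end{itemize}
\end{thm}

When $B$ is a point, this is the classical theorem, which we do not assume. A first consequence is a global form of the submersion theorem.

\begin{cor}\label{open}
Every large $B$-manifold $E$ is diffeomorphic over $B$ to $E\times H$, and to an open subset of $B\times H$.
\end{cor}

\subsection*{Characterization of smooth fiber bundles}
A submersion is a \emph{diffeological fiber bundle} if its pullback along every smooth map from an open subset of a Euclidean space is a locally trivial smooth bundle \cite[8.9]{IZ}.

\begin{thm}\label{bundle}
Let $p:E\to B$ be a large $B$-manifold, with $B$ connected.
\begin{itemize}
\item[{\rm(1)}] $p$ is a locally trivial smooth bundle if and only if it is a Hurewicz fibration.
\item[{\rm(2)}] The following conditions are equivalent:
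\begin{itemize}
\item[{\rm(i)}] $p$ is a diffeological fiber bundle;
\item[{\rm(ii)}] $p$ is a Serre fibration;
\item[{\rm(iii)}] $B$ is covered by open sets $G$ such that $E_b\hookrightarrow E|_G$ is a weak homotopy equivalence for all $b\in G$.
\end{itemize}
\item[{\rm(3)}] If $\dim B<\infty$, then all five conditions in Parts 1 and 2 are equivalent.
\end{itemize}
\end{thm}

For $k=1$, the next corollary is a deformation lemma that needs no Palais--Smale condition.

\begin{cor}\label{PS}
A submersion $u:E\to\R^k$ on an infinite-dimensional manifold is a trivial smooth bundle if and only if every inclusion $u^{-1}(b)\hookrightarrow E$ is a weak homotopy equivalence.
\end{cor}

The hypothesis $\dim B<\infty$ cannot be removed from either theorem.

\begin{prop}\label{counter}
For every nonempty infinite-dimensional manifold $B$, there is an open set $E\subset B\times H$ such that $E\to B$ is a Serre fibration, has all its fibers diffeomorphic to $H$, and is not locally trivial.
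\end{prop}

\subsubsection*{Related results}
Meigniez \cite{Me} studied the same question for finite-dimensional manifolds. There, a submersion which is a fibration need not be locally trivial (see Example \ref{Wh}), although it becomes so after stabilization. In the topological category, Chapman and Ferry \cite{CF} obtained local triviality for Hurewicz fibrations with compact Hilbert cube manifold fibers over finite-dimensional bases. Toru\'nczyk and West \cite{TW} showed that a further general position hypothesis is needed over infinite-dimensional bases. Theorem \ref{bundle}(1) needs no such hypothesis, and its trivializations are smooth. Proposition \ref{counter} is an explicit instance of a phenomenon found by Uspenskij \cite{Us}: over bases without property C, an open set with contractible fibers may have no section.

\medskip
The plan of the paper is as follows. Section 2 collects standard facts. In Section 3, we exhaust a large $B$-manifold by tubes and compress closed sets toward fiberwise compact ones. In Section 4, we prove existence and uniqueness of open embeddings near these fiberwise compact sets. Theorem \ref{main} and Corollary \ref{open} are proved in Section 5, and the results on bundles in Section 6.

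\section{Manifolds over a base}
In this section, we list the standard facts we use (Section 2.1) and prove two elementary lemmas (Section 2.2).

From now on, maps, homotopies, embeddings, and diffeomorphisms between $B$-manifolds are over $B$, and vector fields are vertical. Maps and homotopies are continuous, while embeddings and isotopies are smooth. Functions with values in $\R$ or $H$ are of course not required to be over $B$. We write $T^vE=\ker dp$ and denote the vertical derivative by $d^v$. Supports are closed in the ambient manifold.

\subsection{Standard facts}
\begin{itemize}
\item[(F1)] Every manifold has smooth partitions of unity \cite{La} and a closed smooth embedding in $H$ \cite{KT}. Such an embedding induces a Riemannian metric and a complete distance $d$, which we use unless stated otherwise. Curves of finite length then converge. Hence a vector field, possibly time-dependent, is complete if it is bounded on each fiber.

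\item[(F2)] The group $GL(H)$ is contractible \cite{Ku}. Hence every Riemannian vector bundle with fiber $H$ has a smooth isometric trivialization. Further, consider a smooth bundle with contractible fibers which is open in a Banach vector bundle. By \cite{Do} and (F1), a smooth section given near a closed set agrees on that set with a global smooth section.

\item[(F3)] The exponential maps of the fibers of a Riemannian $B$-manifold $Y$ form a smooth map $\exp$, defined near the zero section of $T^vY$. The usual construction of tubular neighborhoods \cite[Chapter IV]{La}, performed with this map, extends any closed embedding $X\to Y$ of $B$-manifolds to an open embedding of its vertical normal bundle. If this bundle has infinite rank, we obtain an open embedding $X\times H\to Y$ by (F2).

\item[(F4)] By (F1) and (F3), every $B$-manifold is a smooth retract of an open subset of $B\times H$. Partitions of unity then show that every map of $B$-manifolds is homotopic to a smooth map, relative to any closed set near which it is already smooth.
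\end{itemize}

A \emph{reduction} of an open cover $\{W_n\}_{n\ge1}$ of $B$ consists of a locally finite open cover $\{G_n\}$ and a closed cover $\{A_n\}$ with $A_n\subset G_n\subset W_n$. Reductions exist by paracompactness.

Let $\epsilon_1,\epsilon_2,\dots$ be the standard basis of $H$. We denote by $Q_n$ the orthogonal projection onto the closed span of the $\epsilon_k$ with $k>n$. We denote by $S$ and $S'$ the isometries given by $S\epsilon_k=\epsilon_{2k}$ and $S'\epsilon_k=\epsilon_{2k-1}$.

\subsection{Proper sets and star-shaped sets}
A closed set $K\subset E$ is \emph{proper} if $p|_K$ is a proper map. In that case each $K_b$ is compact, and each neighborhood of $K_b$ contains $K|_G$ for some neighborhood $G$ of $b$. Images of proper sets under maps over $B$ are proper.

Let $f$ be a smooth map from a neighborhood of a proper set $K$ to $E'$. We call $f$ \emph{regular over $b$} if it is injective on $K_b$ and $d^vf$ is invertible at each point of $K_b$.

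\begin{lem}\label{regular}
The set of points over which $f$ is regular is open. If this set is all of $B$, then $f$ restricts to an open embedding of a neighborhood of $K$.
\end{lem}
\begin{proof}
Suppose that $f$ is regular over $b$. It is then a local diffeomorphism along the compact set $K_b$ and is injective on $K_b$. So it is an open embedding on a neighborhood of $K_b$. This neighborhood contains $K|_G$ for a neighborhood $G$ of $b$, which gives the first assertion.

For the second, choose a locally finite closed cover $\{A_i\}$ of $B$ and open sets $V_i\supset K|_{A_i}$ on which $f$ is an open embedding. The set $V=E\setminus\bigcup_i(E|_{A_i}\setminus V_i)$ is an open neighborhood of $K$, and each of its fibers lies in some $V_i$. Hence $f|_V$ is an injective local diffeomorphism.
\end{proof}

An open set $W\subset M\times H$ is \emph{star-shaped} if it contains $M\times0$ and is invariant under the \emph{radial contractions} $(m,v)\mapsto(m,tv)$, $0\le t\le1$.

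\begin{lem}\label{star}
A star-shaped open set $W\subset M\times H$ is diffeomorphic to $M\times H$ over $M$, by a diffeomorphism fixing $M\times 0$.
\end{lem}
\begin{proof}
We may assume that $W\ne M\times H$. Let $\delta$ be the distance to the complement of $W$ in a product metric. Choose a smooth function $\lambda>1/\delta$ on $W$, and set
\[
\Lambda(m,v)=\|v\|^2\int_0^1t\,\lambda(m,tv)\,dt .
\]
For a unit vector $u$, we have $\Lambda(m,ru)=\int_0^rs\,\lambda(m,su)\,ds$. This increases with $r$, and it tends to $\infty$ if the ray reaches the boundary of $W$. So $(m,v)\mapsto(m,e^{\Lambda(m,v)}v)$ is a bijection onto $M\times H$. Its derivative in $v$ is $e^\Lambda(I+v\otimes d_v\Lambda)$, which is invertible since $d_v\Lambda(v)\ge0$.
\end{proof}

\section{Exhaustion by tubes}
In this section, $E$ is a large $B$-manifold. We construct a fiberwise Fredholm function on $E$ (Section 3.1), derive an exhaustion by tubes from it (Section 3.2), and prove a compression lemma (Section 3.3). The use of Fredholm maps and of tubes around finite-dimensional submanifolds goes back to Elworthy--Tromba \cite{ET} and Eells--Elworthy \cite{EE}. The construction below is arranged so that $B$ need not be locally compact.

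\subsection{A Fredholm function}
By (F2), we can fix a smooth family of isometries $\tau_x:T^v_xE\to H$.

\begin{lem}\label{fred}
There is a smooth function $\phi:E\to H$ such that, for every $x$, the operator $D_x=d^v\phi_x\circ\tau_x^{-1}$ is the sum of $I$, an operator of norm less than $1/2$, and an operator of finite rank.
\end{lem}
\begin{proof}
Near each point, a submersion chart provides a smooth $H$-valued function whose vertical derivative at that point is $\tau$. So there are an open cover $\{V_i\}$ and smooth functions $\phi_i:V_i\to H$ with $\|d^v\phi_i\circ\tau^{-1}-I\|<1/2$. Take a subordinate partition of unity $\{\rho_i\}$ and set $\phi=\sum\rho_i\phi_i$. Then
\[
d^v\phi=\sum\rho_i\,d^v\phi_i+\sum\phi_i\otimes d^v\rho_i ,
\]
and the last sum has finite rank at each point.
\end{proof}

\subsection{Construction of the tubes}
\begin{prop}\label{tubes}
There are increasing sequences of open sets $U_n$, closed sets $T_n$, and submanifolds $M_n\subset U_n$ of $E$ $(n\ge1)$ with the following properties.
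\begin{itemize}
\item[{\rm(1)}] $T_n\subset U_n\cap\Int T_{n+1}$ and $\bigcup_n T_n=E$.
\item[{\rm(2)}] $M_n$ is a $B$-manifold with $n$-dimensional fibers. There is a diffeomorphism $\Psi_n$ from $U_n$ onto a star-shaped open subset of $M_n\times H$, with $\Psi_n(m)=(m,0)$ for $m\in M_n$.
\item[{\rm(3)}] In the coordinates $(m,v)=\Psi_n(x)$, the set $T_n$ is invariant under radial contractions. On $U_n$, both $v$ and the radial vector field $\xi_n=-v\,\partial_v$ have norm at most $1$.
\item[{\rm(4)}] $K_n=T_n\cap M_n$ is proper.
\end{itemize}
\end{prop}
\begin{proof}
We proceed in three steps.

\medskip\noindent
Step 1: \emph{Definition of the sets.} By Lemma \ref{fred}, $(p,\phi):E\to B\times H$ is a Fredholm map. Fredholm maps are locally proper \cite{Sm}. So there are closed sets $C_1,C_2,\dots$, whose interiors cover $E$, such that $(p,\phi)$ is proper and $\phi$ is bounded on each $C_i$. Set
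\[
O_n=\{x\in\Int C_1\cup\dots\cup\Int C_n\mid\|Q_n(D_x-I)\|<3/4\}.
\]
These open sets increase. They cover $E$, because $\|Q_nF\|\to0$ for every operator $F$ of finite rank.

For $x\in O_n$, the operator $Q_nD_x|_{Q_nH}$ is invertible on $Q_nH$, and its inverse has norm at most $4$. Hence
\[
L_n(x)=\tau_x^{-1}\circ(Q_nD_x|_{Q_nH})^{-1}:Q_nH\longrightarrow T_x^vE
\]
is a right inverse of $d^v(Q_n\phi)$. It is smooth in $x$ and has norm at most $4$. It follows that $M_n=\{x\in O_n\mid Q_n\phi(x)=0\}$ is a $B$-manifold with $n$-dimensional fibers. Define
\begin{gather*}
r_n(x)=\min\{1,d(x,E\setminus O_n)\},\qquad\theta_n=r_n-4\|Q_n\phi\|,\\
U_n=\{\theta_n>0\},\qquad T_n=\{\theta_n\ge1/n\},
\end{gather*}
where $r_n=1$ if $O_n=E$. Then $M_n\subset U_n\subset O_n$ and $M_n\subset M_{n+1}$. We also have $\theta_n\le\theta_{n+1}$, and $\lim_n\theta_n(x)>0$ for each $x$. This proves (1).

\medskip\noindent
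Step 2: \emph{Tube coordinates.} For $x\in O_n$ and $w\in Q_nH$, let $\gamma_{x,w}$ be the maximal solution in $O_n$ of
\[
\dot\gamma=L_n(\gamma)w,\qquad\gamma(0)=x.
\]
Its speed is at most $4\|w\|$, and $Q_n\phi(\gamma_{x,w}(t))=Q_n\phi(x)+tw$.

Let $x\in U_n$, $v=Q_n\phi(x)$, and $\gamma=\gamma_{x,-v}$. Since $r_n$ is $1$-Lipschitz, we have
\[
\theta_n(\gamma(t))\ge r_n(x)-4t\|v\|-4(1-t)\|v\|=\theta_n(x)
\]
for those $t\in[0,1]$ where $\gamma$ is defined. Thus $\gamma$ stays in a closed subset of $E$ contained in $O_n$. By completeness, it is defined on all of $[0,1]$.

Set $\Psi_n(x)=(\gamma(1),v)\in M_n\times Q_nH$. The smooth map $\Phi(m,v)=\gamma_{m,v}(1)$ is defined on an open subset of $M_n\times Q_nH$, and $\Psi_n:U_n\to\Phi^{-1}(U_n)$ is inverse to it. Moreover,
\[
\Psi_n(\gamma(t))=(\gamma(1),(1-t)v).
\]
So the displayed inequality shows that $U_n$ and $T_n$ are invariant under radial contractions. Also $\xi_n=-L_nQ_n\phi$, and $|\xi_n|\le4\|v\|<r_n\le1$. Identifying $Q_nH$ with $H$, we obtain (2) and (3).

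\medskip\noindent
Step 3: \emph{Properness.} The set $K_n=T_n\cap\{Q_n\phi=0\}$ is closed and lies in $C_1\cup\dots\cup C_n$. The function $\phi$ maps it into a compact ball of the finite-dimensional space $\ker Q_n$. Since $(p,\phi)$ is proper on each $C_i$, (4) follows.
\end{proof}

We fix such data on every large $B$-manifold, and use primes for the data on $E'$.

\subsection{Compression of bounded sets}
\begin{defn}
A closed set $T\subset E$ is \emph{bounded} if every point of $B$ has a neighborhood $G$ with $T|_G\subset T_n$ for some $n$. A proper set $K$ is \emph{thin} if every point of $B$ has a neighborhood $G$ with $K|_G\subset M_n$ for some $n$.
\end{defn}

Proper sets are bounded. So are closed subsets and finite unions of bounded sets. A diffeomorphism $h$ of $E$ with bounded support preserves boundedness, since $h(T)\subset T\cup\supp h$.

If $T$ is bounded, there is a reduction $\{A_n\subset G_n\}$ with $T|_{G_n}\subset T_n$ for all $n$. Then
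\begin{equation}\label{plus}
T^+=\bigcup_nT_{n+1}|_{\overline{G_n}}
\end{equation}
is a bounded neighborhood of $T$.

\begin{lem}\label{compress}
For every bounded set $T$, there are a thin set $K$ and a bounded set $T^+\supset T\cup K$ with the following property. For every neighborhood $V$ of $K$, there is an isotopy $s^t$ of diffeomorphisms of $E$, supported in $T^+$, such that $s^0=\id$ and $s^1(T)\subset V$.
\end{lem}
We call such a pair $(T^+,K)$ an \emph{envelope} of $T$.

\begin{proof}
Define $T^+$ by \eqref{plus}, and set $K=\bigcup_nK_n|_{A_n}$. This union is locally finite over $B$, so $K$ is thin. Let $V$ be an open neighborhood of $K$.

\medskip\noindent
Step 1: \emph{Neighborhoods that survive later contractions.} Let $V_n$ be the set of $x\in U_n$ with the following property. If we apply to $x$, in increasing order of $j$, an arbitrary radial contraction of $U_j$ for each $j>n$ with $p(x)\in G_j$, then the result lies in $V$.

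We claim that $V_n$ is a neighborhood of each $x_0\in K_n|_{A_n}$. Some neighborhood of $p(x_0)$ meets only finitely many $G_j$ with $j>n$, say $l$ of them. The corresponding contractions define a continuous map $U_n\times[0,1]^l\to E$. This map sends $\{x_0\}\times[0,1]^l$ to $x_0\in V$, since $x_0\in M_n\subset M_j$. The claim follows from the compactness of $[0,1]^l$.

\medskip\noindent
Step 2: \emph{The isotopy.} Since $K_n$ is proper, each point of $A_n$ has a neighborhood $G$ and a number $\delta>0$ such that $(m,v)\in V_n$ whenever $m\in K_n|_G$ and $\|v\|\le\delta$. By a partition of unity, there is thus a smooth function $\lambda_n\ge0$ on $B$, supported in $G_n$, such that
\[
(m,e^{-\lambda_n(b)}v)\in V_n\qquad\text{for } b\in A_n,\ (m,v)\in(T_n)_b .
\]
Choose a smooth function $\chi_n:E\to[0,1]$ which equals $1$ on $T_n$ and is supported in $U_n\cap T_{n+1}$. The vector field $(\lambda_n\circ p)\chi_n\xi_n$ is bounded on each fiber, so it has a flow $s_n^t$. Set
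\[
s^t=\cdots\circ s_3^t\circ s_2^t\circ s_1^t .
\]
This composite is locally finite over $B$, so it is an isotopy of diffeomorphisms supported in $T^+$.

Let $x\in T$, and choose $n$ with $p(x)\in A_n$, so that $x\in T_n$. The diffeomorphisms $s_j^1$ with $j<n$ are supported in $T_n$, and hence preserve it. Next, $s_n^1$ sends the resulting point into $V_n$. Each $s_j^1$ with $j>n$ moves a point of $U_j$ by a radial contraction, and moves it only if $p(x)\in G_j$. Hence $s^1(x)\in V$.
\end{proof}

\section{Open embeddings near thin sets}
In this section, $E$ and $E'$ are large $B$-manifolds and $K\subset E$ is thin. We show that, near $K$, every map to $E'$ is homotopic to an open embedding (Section 4.1), and that homotopic open embeddings differ by an ambient diffeomorphism (Section 4.2). Using Lemma \ref{star}, we identify $U_n$ with $M_n\times H$ and $U'_n$ with $M'_n\times H$.

\subsection{Existence}
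\begin{prop}\label{exist}
Let $f$ be a smooth map from a neighborhood of $K$ to $E'$ which is regular over each point of a closed set $A\subset B$. Then some neighborhood of $K$ has an open embedding into $E'$ which is homotopic to the restriction of $f$ and agrees with $f$ over $A$.
\end{prop}
\begin{proof}
Choose a reduction $\{A_n\subset G_n\}$ such that
\begin{equation}\label{incl}
K|_{G_n}\subset M_n\quad\text{and}\quad f(K|_{G_n})\subset U'_n\qquad\text{for all } n.
\end{equation}
We modify $f$ successively for $n=1,2,\dots$. Suppose that $f$ is regular over $A^-=A\cup A_1\cup\dots\cup A_{n-1}$. We shall make it regular over $A_n$ by a homotopy with two properties:
\begin{itemize}
\item it changes $f$ and its domain only over a closed subset of $B$ contained in $G_n\setminus A^-$;
\item the points that it moves stay in $U'_n$.
\end{itemize}
Since the sets $U'_j$ increase, \eqref{incl} then persists for all later indices. The modifications are locally finite over $B$. In the limit we obtain a map, homotopic to $f$ near $K$, which is regular over all of $B$, and Lemma \ref{regular} completes the proof.

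Let $R\supset A^-$ be the open set over which $f$ is regular. The closed set $A_n\setminus R$ lies in $G_n\setminus A^-$. Choose smooth functions $\mu_1,\mu_2,\mu_3:B\to[0,1]$, supported in $G_n\setminus A^-$, such that
\[
\mu_3=1\text{ on }A_n\setminus R,\qquad\mu_2=1\text{ near }\supp\mu_3,\qquad\mu_1=1\text{ near }\supp\mu_2 .
\]
We regard them also as functions on $E$. Let $N$ be an open neighborhood of $K|_{G_n}$ in $M_n|_{G_n}$ which $f$ maps into $Y=U'_n=M'_n\times H$. Write $c=f|_N=(c_1,u)$.

\medskip\noindent
Step 1: \emph{General position along $M_n$.} The operator $J_\mu=(1-\mu)I+\mu S$ is injective for every $\mu\in[0,1]$. Indeed, if $\mu<1$, it multiplies the first nonzero coordinate of a vector by $1-\mu$. Take a smooth embedding $\iota:N\to H$ and set
\[
\tilde u=J_{\mu_2}u+\mu_3S'\iota,\qquad\tilde c=(c_1,\tilde u).
\]
We claim that, for $b\in A_n$, the map $\tilde c$ is injective on $K_b$ and $d^v\tilde c$ is injective at each point of $K_b$. If $\mu_3(b)>0$, then $\mu_2(b)=1$, and the odd coordinates of $\tilde u$ on the fiber $N_b$ are those of $\mu_3(b)S'\iota$. If $\mu_3(b)=0$, then $b\in R$, and $\tilde c=(\id\times J_{\mu_2(b)})\circ c$ on $N_b$. The claim holds in both cases.

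\medskip\noindent
Step 2: \emph{Choice of a normal derivative.} Give $Y$ a product metric. Its vertical tangent space at any point of $\{c_1(m)\}\times H$ is identified with $\mathcal T_m=T^v_{c_1(m)}M'_n\oplus H$. Near $N\times0$ we can write
\[
f(m,v)=\exp_{c(m)}w(m,v),\qquad w(m,v)\in\mathcal T_m,\quad w(m,0)=0,
\]
with $w$ smooth. Set $\Theta^0_m=\partial_vw(m,0):H\to\mathcal T_m$.

Let $N_0\subset N$ be the open set where $d^v\tilde c$ is injective. It contains $K|_{A_n}$ by Step 1. Over $N_0$, consider the bundle $\mathcal V$ of those operators $\Theta:H\to\mathcal T_m$ for which
\[
d^v\tilde c_m\oplus\Theta:T^v_mN\oplus H\longrightarrow\mathcal T_m
\]
is invertible. Since $T_m^vN$ has dimension $n$, each fiber of $\mathcal V$ is the product of a copy of $GL(H)$ and a Banach space. Hence the fibers are contractible.

Let $C$ be the part of $K$ lying over $A_n\cap\overline{\{\mu_1<1\}}$. We have $\tilde c=c$ near $C$, and $p(C)\subset R$. So $\Theta^0$ is a section of $\mathcal V$ near $C$. By (F2), there is a smooth section $\Theta$ of $\mathcal V$ with $\Theta=\Theta^0$ on $C$. After multiplying it by a cutoff function equal to $1$ on $K|_{A_n}$, we regard $\Theta$ as a smooth family of operators on all of $N$.

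\medskip\noindent
Step 3: \emph{The modification.} For $t\in[0,1]$, set $c_t=(c_1,u+t(\tilde u-u))$ and
\[
f_t(m,v)=\exp_{c_t(m)}\bigl(w(m,v)+t\mu_1(\Theta_m-\Theta^0_m)v\bigr).
\]
These maps are defined on a common neighborhood of $N\times0$ and take values in $U'_n$. We have $f_0=f$, and $f_t=f$ outside $p^{-1}(\supp\mu_1)$. So $f_t$ extends by $f$ to a neighborhood of $K$.

At a point of $K|_{A_n}$, we have $\Theta^0+\mu_1(\Theta-\Theta^0)=\Theta$. Thus $f_1=\tilde c$ there, and $d^vf_1=d^v\tilde c\oplus\Theta$ is invertible. By Step 1, $f_1$ is regular over $A_n$.
\end{proof}

This proof uses only the increasing sequences $U_n$, $M_n$, $U'_n$ and their product structures. Hence it also applies over the base $B\times\R$ to $K\times\R\subset E\times\R$ and $E'\times\R$.

\subsection{Uniqueness}
\begin{prop}\label{unique}
Let $e_0$ and $e_1$ be homotopic open embeddings of a neighborhood of $K$ into $E'$. Then there is a diffeomorphism $h$ of $E'$, with bounded support and homotopic to the identity, such that $he_0=e_1$ near $K$.
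\end{prop}
\begin{proof}
By (F4), we may take the homotopy to be smooth, defined for $t\in\R$, and equal to $e_0$ for $t\le0$ and to $e_1$ for $t\ge1$. Apply Proposition \ref{exist} over $B\times\R$, with $A=B\times(\R\setminus(0,1))$. We obtain an open embedding $e(x,t)=(e_t(x),t)$ of a neighborhood of $K\times\R$, which gives the original embeddings at $t=0$ and $t=1$.

On the open image $\Omega$ of $e$, define a time-dependent vector field by $\eta(e_t(x),t)=\partial_te_t(x)$. The set $L=e(K\times[0,1])$ is proper over $B$. Hence there are a continuous function $a$ on $B$ with $|\eta|<a\circ p$ on $L$, and a bounded set $T'\subset E'$ with $L\subset\Int T'\times\R$. Choose a smooth function $\chi:E'\times\R\to[0,1]$ which equals $1$ near $L$ and is supported in
\[
\{y\in\Omega\mid|\eta(y)|<a(p(y))\}\cap(\Int T'\times\R).
\]
The field $\chi\eta$ is bounded on each fiber over $B$, so it generates an isotopy $h_t$ of $E'$ supported in $T'$. Near $K$, we have $h_te_0=e_t$ for all $t\in[0,1]$. Take $h=h_1$.
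\end{proof}

\section{Classification of submersions}
In this section, we first show that fiber homotopy equivalent large $B$-manifolds are diffeomorphic (Section 5.1). The proof is a back-and-forth argument in the tradition of Mazur \cite{Ma}. We then prove Corollary \ref{open} and the two parts of Theorem \ref{main} (Sections 5.2 and 5.3).

\subsection{Construction of a diffeomorphism}
Let $T\subset E$ be bounded. An open embedding $e$ of an open neighborhood of $T$ into $E'$ is \emph{tame on $T$} if $e(T)$ is bounded, and in particular closed. It then sends all closed subsets of $T$ to bounded sets.

\begin{lem}\label{tame}
Let $T\subset E$ be bounded, with envelope $(T^+,K)$.
\begin{itemize}
\item[{\rm(1)}] For every map $f:E\to E'$, there is an open embedding which is tame on $T$ and homotopic to the restriction of $f$.
\item[{\rm(2)}] Let $k$ be an open embedding into $E$ which is tame on $T^+$ and homotopic to the inclusion. Then there is a diffeomorphism $h$ of $E$, with bounded support and homotopic to the identity, such that $hk=\id$ on $T$.
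\end{itemize}
\end{lem}
\begin{proof}
(1) By (F4) and Proposition \ref{exist}, there is an open embedding $e:V\to E'$ of an open neighborhood of $K$ which is homotopic to $f|_V$. The proper set $e(K)$ has a bounded neighborhood $C$ contained in $e(V)$. By Lemma \ref{compress}, there is a diffeomorphism $s$, homotopic to the identity, with $s(T)\subset e^{-1}(\Int C)$. The set $es(T)$ is closed in $e(V)$ and lies in $C$, so it is a closed subset of $C$. Hence $es:s^{-1}(V)\to E'$ is tame on $T$. It is homotopic to the restriction of $f$.

(2) Proposition \ref{unique} gives a diffeomorphism $h_0$, with bounded support and homotopic to the identity, such that $h_0k=\id$ on a neighborhood $V$ of $K$. Take the isotopy $s^t$ of Lemma \ref{compress} for this $V$, and put $s=s^1$.

Since $k(T^+)$ is closed in $E$, the isotopy $ks^tk^{-1}$ extends by the identity to an isotopy of $E$ supported in the bounded set $k(T^+)$. Let $\bar s$ be its value at $t=1$, and set $h=s^{-1}h_0\bar s$. On $T$, we have
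\[
hk=s^{-1}h_0ks=s^{-1}s=\id .\qedhere
\]
\end{proof}

\begin{prop}\label{diffeo}
Fiber homotopy equivalent large $B$-manifolds are diffeomorphic over $B$.
\end{prop}
\begin{proof}
Let $f:E\to E'$ and $g:E'\to E$ be homotopy inverse to each other. Put $(E^n,f_n)=(E,f)$ for even $n$, and $(E^n,f_n)=(E',g)$ for odd $n$. We construct bounded sets $X_n\subset E^n$, envelopes of them with first members $X_n^+$, and open embeddings $e_n$ into $E^{n+1}$, such that:
\begin{itemize}
\item[(a)] $e_n$ is tame on $X_n^+$ and homotopic to the restriction of $f_n$;
\item[(b)] $X_{n+1}$ contains $e_n(X_n^+)$ and the set $T_{n+1}$ of $E^{n+1}$;
\item[(c)] $e_{n+1}e_n=\id$ on $X_n$.
\end{itemize}
Start with $X_0=T_1$, and obtain $e_0$ from Lemma \ref{tame}(1), applied to $X_0^+$.

Given the data at stage $n$, let $X_{n+1}$ be the union of the two bounded sets in (b), and choose an envelope of it. Lemma \ref{tame}(1) gives an open embedding $e'$ which is tame on $X_{n+1}^+$ and homotopic to the restriction of $f_{n+1}$. The composite $k=e'e_n$ is tame on $X_n^+$. It is homotopic to the restriction of $f_{n+1}f_n$, and hence to the inclusion. Take $h$ as in Lemma \ref{tame}(2) and set $e_{n+1}=he'$. Then (a)--(c) hold.

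By (b) and (c), we have $X_n\subset X_{n+2}$. For $x\in X_n$, the point $e_n(x)$ lies in $X_{n+1}$, so
\[
e_{n+2}(x)=e_{n+2}e_{n+1}e_n(x)=e_n(x).
\]
By (b), the interiors of the sets $X_{2n}$ cover $E$, and those of the sets $X_{2n+1}$ cover $E'$. Hence the maps $e_{2n}|_{X_{2n}}$ and $e_{2n+1}|_{X_{2n+1}}$ define smooth maps $E\to E'$ and $E'\to E$. These are mutually inverse by (c).
\end{proof}

\subsection{Proofs of Corollary \ref{open} and Theorem \ref{main}(1)}
\begin{proof}[Proof of Corollary \ref{open}]
Proposition \ref{diffeo} gives $E\cong E\times H$. Let $\iota:E\to H$ be a closed embedding. Then $(p,S\iota):E\to B\times H$ is a closed embedding whose vertical normal bundle has infinite rank. By (F3), $E\times H$ is diffeomorphic to an open subset of $B\times H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Corollary \ref{open}, it suffices to treat a fiber homotopy equivalence $f:X\times H\to Y\times H$. It is homotopic to $(x,v)\mapsto(f_1(x),S\iota(x))$, where $f_1:X\to Y$ is smooth and $\iota:X\to H$ is a closed embedding. By (F3), it is then homotopic to an open embedding. So we may assume that $f$ is the inclusion $i$ of an open set $U\subset E'$. Consider the large $(B\times\R)$-manifold
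\[
\mathcal E=(U\times\R)\cup(E'\times(0,\infty))\subset E'\times\R .
\]

We claim that $U\times\R\hookrightarrow\mathcal E$ is a fiber homotopy equivalence over $B\times\R$. Let $r$ be a homotopy inverse of $i$. We can choose homotopies $\alpha:ri\simeq\id_U$ and $\beta:ir\simeq\id_{E'}$ for which there is a family $\Gamma_s$ of homotopies from $iri$ to $i$, with $\Gamma_0=\beta i$ and $\Gamma_1=i\alpha$. This is Vogt's lemma \cite{Vo}, whose proof is formal and applies over $B$.

Choose a continuous function $\mu:\mathcal E\to[0,1]$ which equals $1$ where $t\le0$ and is supported in $U\times\R$. For $(x,t)\in\mathcal E$, move $x$ along the homotopy $\Gamma_{\mu(x,t)}$, using $\beta$ wherever $\mu=0$. This is a homotopy within $\mathcal E$ from $(x,t)\mapsto(r(x),t)$ to the identity. Together with $\alpha$, it proves the claim.

By Proposition \ref{diffeo}, there is a diffeomorphism $\Phi:U\times\R\to\mathcal E$ over $B\times\R$. Write $\Phi(x,t)=(\Phi_t(x),t)$. Then $\Phi_0$ is a diffeomorphism of $U$, and $\Phi_t\Phi_0^{-1}$ is a homotopy from $i$ to the diffeomorphism $\Phi_1\Phi_0^{-1}:U\to E'$.
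\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
A continuous map is a \emph{Serre microfibration} if, for every homotopy $[0,1]^k\times[0,1]\to Z$ in its target $Z$, every lift over $[0,1]^k\times0$ extends over $[0,1]^k\times[0,\varepsilon]$ for some $\varepsilon>0$. We use the following result of Weiss \cite[Lemma 2.2]{We}: \emph{a Serre microfibration with weakly contractible fibers is a Serre fibration.}

For a map $f:E\to E'$ of large $B$-manifolds, let $P_f$ be the space of pairs $(x,\gamma)$, where $x\in E$ and $\gamma$ is a path in $E'_{p(x)}$ starting at $f(x)$. Define $q:P_f\to E'$ by $q(x,\gamma)=\gamma(1)$. In the next lemma, $B$ is arbitrary.

\begin{lem}\label{path}
If $f$ is a weak homotopy equivalence on each fiber, then $q$ is a Serre fibration with weakly contractible fibers.
\end{lem}
\begin{proof}
The fibers of $q$ are homotopy fibers of the maps $E_b\to E'_b$. So it suffices to show that $q$ is a Serre microfibration. By Corollary \ref{open}, we may take $E$ and $E'$ to be open in $B\times H$. Write $f(b,w)=(b,\bar f(b,w))$, and regard vertical paths as paths in $H$.

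Let $(b_{z,t},y_{z,t})$ be a homotopy in $E'$, and let $((b_{z,0},w_z),\gamma_z)$ be a lift at $t=0$. Set
\[
\gamma_{z,t}(s)=\gamma_z(s)+(1-s)\bigl(\bar f(b_{z,t},w_z)-\bar f(b_{z,0},w_z)\bigr)+s(y_{z,t}-y_{z,0}).
\]
By openness and compactness, $((b_{z,t},w_z),\gamma_{z,t})$ lies in $P_f$ for all $z$ and all small $t$. It is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Part 1, it is enough to show that $f$ is a fiber homotopy equivalence. Take $E'$ to be open in $B\times H$. Choose a star-finite open cover $\{V_i\}$ of $E'$ and points $w_i\in H$ such that, for each $(b,w)\in V_i$, some open ball centered at $w$ contains $w_i$ and lies in $E'_b$. Any sufficiently fine cover will do, with $w_i$ the $H$-coordinate of a point of $V_i$.

Let $\mathcal N$ be the nerve of this cover, and let $a:\mathcal N\to H$ be the simplexwise affine map sending the vertex $i$ to $w_i$. Since $\dim B<\infty$, the open subset
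\[
Z=\{(b,\nu)\in B\times\mathcal N\mid(b,a(\nu))\in E'\}
\]
of the locally finite polyhedron $B\times\mathcal N$ is a polyhedron. Let $\ell:Z\to E'$ be the map $(b,\nu)\mapsto(b,a(\nu))$. A partition of unity subordinate to $\{V_i\}$ defines a map $j:E'\to Z$ over $B$, and $\ell j\simeq\id$ by a straight-line homotopy.

By Lemma \ref{path}, $\ell$ lifts to $P_f$. This gives a map $\ell':Z\to E$ over $B$ with $f\ell'\simeq\ell$. Hence $g=\ell'j$ satisfies $fg\simeq\id$. The map $g$ is again a weak homotopy equivalence on each fiber, so it also has a right homotopy inverse. It follows that $gf\simeq\id$.
\end{proof}

\section{Fibrations and fiber bundles}
In this section, we prove Theorem \ref{bundle} and Corollary \ref{PS} (Section 6.1), and then show that the hypotheses on dimensions are needed (Section 6.2).

\subsection{Proofs of Theorem \ref{bundle} and Corollary \ref{PS}}
\begin{proof}[Proof of Theorem \ref{bundle}]
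(1) A locally trivial bundle over a paracompact space is a Hurewicz fibration \cite{Do}. Conversely, suppose that $p$ is a Hurewicz fibration, and let $G$ be a contractible open neighborhood of $b$. Then $E|_G$ is fiber homotopy equivalent to $G\times E_b$. By Theorem \ref{main}(1), the two are diffeomorphic over $G$.

\medskip
(3) A locally trivial bundle satisfies (i) and (ii). Condition (ii) implies (iii), by taking the sets $G$ contractible. When $\dim B<\infty$, condition (i) implies local triviality, by pulling back along charts. It remains to deduce local triviality from (iii). For $G$ as in (iii), the map
\begin{equation}\label{graph}
f=(p,\id):E|_G\longrightarrow G\times E|_G
\end{equation}
of large $G$-manifolds is a weak homotopy equivalence on each fiber. By Theorem \ref{main}(2), $E|_G$ is diffeomorphic over $G$ to the product $G\times E|_G$.

\medskip
(2) (ii)$\Rightarrow$(i). The pullback of $p$ to a finite-dimensional manifold is large and is a Serre fibration. Apply Part 3.

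(i)$\Rightarrow$(iii). Let $G\subset B$ be an open set identified with the model space of $B$, and let $b\in G$. Consider a continuous map $\sigma:(D^k,S^{k-1})\to(E|_G,E_b)$, where $k\ge0$. Smooth it first on the sphere, within $E_b$, and then on the disc. We may thus assume that $\sigma$ is the restriction of a smooth map $\R^k\to E|_G$. By (i), the pullback of $p$ along
\[
\R^k\times\R\longrightarrow G,\qquad(z,t)\longmapsto(1-t)\,p\sigma(z)+tb,
\]
is locally trivial. So the lift $(z,t)\mapsto\sigma(z)$ over $D^k\times0\cup S^{k-1}\times[0,1]$ extends over $D^k\times[0,1]$. This deforms $\sigma$ into $E_b$ relative to $S^{k-1}$. Hence $E_b\hookrightarrow E|_G$ is a weak homotopy equivalence.

(iii)$\Rightarrow$(ii). Apply Lemma \ref{path} to the map \eqref{graph}. The composite $P_f\to G\times E|_G\to G$ is then a Serre fibration. Using constant paths, we see that $E|_G$ is a retract of $P_f$ over $G$. So $E|_G\to G$ is a Serre fibration. Since this property is local on the base, (ii) follows.
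\end{proof}

\begin{proof}[Proof of Corollary \ref{PS}]
The condition is clearly necessary. For sufficiency, apply Theorem \ref{main}(2) to the map \eqref{graph} with $G=\R^k$.
\end{proof}

\subsection{Examples}
\begin{proof}[Proof of Proposition \ref{counter}]
Identify an open subset of $B$ with $H$. Let $F$ be the compact operator given by $F\epsilon_k=\epsilon_k/k$. The image $C\subset B$ of the closed unit ball under $F$ is compact and convex. Define a continuous injection $\kappa:H\to C$ and an open set $E$ by
\[
\kappa(y)=\frac{Fy}{\sqrt{1+\|y\|^2}},\qquad E=\{(b,y)\in B\times H\mid b\ne\kappa(y)\}.
\]
Each fiber of $E$ is $H$ or the complement of a point in $H$, and hence is diffeomorphic to $H$ by Bessaga's theorem \cite{Be}. Since $E$ is open in a product, $E\to B$ is a Serre microfibration. By Weiss's lemma, it is a Serre fibration.

Suppose that $E\to B$ were locally trivial. Its fibers being contractible, it would have a continuous section $b\mapsto(b,\sigma(b))$ by \cite{Do}. By Schauder's theorem, $\kappa\sigma:C\to C$ would have a fixed point $b$. Then $(b,\sigma(b))\notin E$, a contradiction.
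\end{proof}

By Theorem \ref{bundle}, this $E$ is a diffeological fiber bundle which is not a Hurewicz fibration. The inclusion $E\hookrightarrow B\times H$ also shows that Theorem \ref{main}(2) fails over every infinite-dimensional base.

Finally, we recall why the fibers must be infinite-dimensional (cf.\ \cite{Me}).

\begin{exa}\label{Wh}
Let $W\subset\R^3$ be the Whitehead manifold, a contractible open set which is not homeomorphic to $\R^3$. The set
\[
E=\{(t,x)\in\R\times\R^3\mid t\ne0\text{ or }x\in W\}
\]
is open and has contractible fibers over $\R$. So $E\to\R$ is a submersion and a Serre fibration, but it is not locally trivial at $0$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{Be} C. Bessaga, \emph{Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. 14 (1966), 27--31.
\bibitem{Bu} D. Burghelea, \emph{Diffeomorphisms for Hilbert manifolds and handle decomposition}, Bull. Amer. Math. Soc. 76 (1970), 352--357.
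\bibitem{BK} D. Burghelea and N. H. Kuiper, \emph{Hilbert manifolds}, Ann. of Math. 90 (1969), 379--417.
\bibitem{CF} T. A. Chapman and S. Ferry, \emph{Hurewicz fiber maps with ANR fibers}, Topology 16 (1977), 131--143.
\bibitem{Do} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.
\bibitem{EaE} C. J. Earle and J. Eells, \emph{Foliations and fibrations}, J. Differential Geom. 1 (1967), 33--41.
\bibitem{Ee} J. Eells, \emph{Fibring spaces of maps}, in: Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972.
\bibitem{EE} J. Eells and K. D. Elworthy, \emph{Open embeddings of certain Banach manifolds}, Ann. of Math. 91 (1970), 465--485.
\bibitem{Eh} C. Ehresmann, \emph{Les connexions infinit\'esimales dans un espace fibr\'e diff\'erentiable}, Colloque de Topologie (Bruxelles, 1950), 29--55.
\bibitem{ET} K. D. Elworthy and A. J. Tromba, \emph{Differential structures and Fredholm maps on Banach manifolds}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 45--94.
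\bibitem{IZ} P. Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.
\bibitem{Ku} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.
\bibitem{KT} N. H. Kuiper and B. Terpstra-Keppler, \emph{Differentiable closed embeddings of Banach manifolds}, in: Essays on Topology and Related Topics, Springer, 1970, 118--125.
\bibitem{La} S. Lang, \emph{Fundamentals of Differential Geometry}, Grad. Texts in Math. 191, Springer, 1999.
\bibitem{Ma} B. Mazur, \emph{Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. 67 (1961), 377--384.
\bibitem{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.
\bibitem{Mo} N. Moulis, \emph{Sur les vari\'et\'es hilbertiennes et les fonctions non d\'eg\'en\'er\'ees}, Indag. Math. 30 (1968), 497--511.
\bibitem{Ra} P. J. Rabier, \emph{Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds}, Ann. of Math. 146 (1997), 647--691.
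\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{TW} H. Toru\'nczyk and J. West, \emph{Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc. 80 (1989), no. 406.
\bibitem{Us} V. V. Uspenskij, \emph{A selection theorem for C-spaces}, Topology Appl. 85 (1998), 351--374.
\bibitem{Vo} R. M. Vogt, \emph{A note on homotopy equivalences}, Proc. Amer. Math. Soc. 32 (1972), 627--629.
\bibitem{We} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.
\end{thebibliography}

\end{document}
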